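\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}

\title{Range closest-pair search via sorted lists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In range closest-pair (RCP) search, a set $S$ of $n$ points is preprocessed so that a closest pair of $S \cap Q$ can be found quickly for a query range $Q$.
Chan, Rahul, and Xue achieved near-linear space and sublinear query time for orthogonal, simplex, halfspace, and ball queries in $\IR^d$.
We give a simpler proof of all four results.
It rests on one observation: a range tree yields sorted lists, fixed in advance, such that the closest pair of \emph{any} subset of $S$ is among the first $3^d$ points of that subset in some list.
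The same proof improves the query time for simplices, halfspaces, and balls from $n^{1-\Theta(1/d^2)}$ to $n^{1-\Theta(1/d)}$.
\end{abstract}

\section{Introduction}
Let $S$ be a set of $n$ points in $\IR^d$, where $d$ is a constant.
A \textit{range closest-pair} (RCP) query specifies a range $Q$ and asks for two points of $S \cap Q$ at minimum Euclidean distance.
The two points may lie in different parts of any given decomposition of $S$, so the usual range-search structures do not answer such a query directly.
In this paper, we show that one short reduction to ordinary range reporting removes this difficulty for orthogonal boxes, simplices, halfspaces, and balls, once the answers for a near-linear number of subsets have been stored.

\medskip\noindent
\textbf{Related work.}
The problem goes back to Shan et al.~\cite{shan}.
In the plane, near-linear space and polylogarithmic query time are known for rectangles and halfplanes; see \cite{abam,bae,gupta,xue}.
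Biniaz et al.~\cite{biniaz} gave a linear-space structure for vertical slabs in $\IR^d$.
For the four query types considered here, the best bounds and the simplest proofs we know of in general dimension are those of Chan, Rahul, and Xue~\cite{crx}.

Their query algorithm splits $S \cap Q$ into a part whose closest pair can be looked up and a small remainder $L$.
Most of the work lies in adding $L$ back.
They compute a radius from the two parts and search a cube of that radius around every point of $L$.
For this they build box-simplex and box-halfspace reporting structures whose cost depends on the number of points in the box.
One packing argument bounds the output of each search, a second bounds the overlap of the cubes, and H\"older's inequality sums the costs.

\medskip\noindent
\textbf{Our contributions.}
We prove the four upper bounds of~\cite{crx} from a single lemma (Lemma~\ref{lem-insert}), whose proof needs no search radius, no cube queries, no overlap bound, and no H\"older's inequality.
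It uses one volume comparison and treats the ranges as a black box.
Table~\ref{tab-results} lists the results.\footnote{For simplices, the arXiv version of~\cite{crx} states the query exponent $1-1/(2d^2)$, while its choice of parameters gives $1-1/(2d^2+1)$. We compare with the stronger, stated bound.}
Throughout, $\tO(\cdot)$ suppresses powers of $\log n$, and
\[
\eta_d = d\left(2-\frac{1}{\lfloor d/2 \rfloor}\right) < 2d .
\]
We assume $d \geq 2$, since on the line RCP search is a range-minimum query on the gaps between consecutive points.
Then $4d-1 < 2d^2$ and $\eta_d \leq d\lfloor d/2 \rfloor$, so each of our bounds is at least as good as the earlier one.
The query time is strictly better for simplices when $d \geq 2$, for halfspaces when $d \geq 4$, and for balls when $d \geq 3$.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c|c|c|c|c|c}
\hline
 & & \multicolumn{2}{c|}{Query exponent} & \multicolumn{2}{c}{Preprocessing exponent} \\
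Query type & Source & \cite{crx} & Here & \cite{crx} & Here \\
\hline
Orthogonal & Theorem~\ref{thm-box} & $\frac12$ & $\frac12$ & $\frac32$ & $\frac32$ \\
\hline
Simplex & Theorem~\ref{thm-simplex} & $1-\frac{1}{2d^2}$ & $1-\frac{1}{4d-1}$ & $\frac32-\frac{1}{4d^2+2}$ & $\frac32-\frac{1}{8d-2}$ \\
\hline
Halfspace & Theorem~\ref{thm-half} & $1-\frac{1}{d\lfloor d/2 \rfloor}$ & $1-\frac{1}{\eta_d}$ & $2-\frac{1}{2d^2}$ & $2-\frac{1}{4d-1}$ \\
\hline
Ball & Theorem~\ref{thm-ball} & $1-\frac{1}{(d+1)\lceil d/2 \rceil}$ & $1-\frac{1}{\eta_{d+1}}$ & $2-\frac{1}{2(d+1)^2}$ & $2-\frac{1}{4d+3}$ \\
\hline
\end{tabular}
\caption{An entry $e$ stands for $\tO(n^e)$ time. Every structure uses $\tO(n)$ space.}
\label{tab-results}
\end{table}

\noindent
\textbf{Overview of our techniques.}
The splitting coordinates that lead to a node of a range tree form a point, which we call its \textit{center}.
Any two data points share a node whose center lies in their bounding box.
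We sort the points of every node by distance from its center.
The closest pair of $S \cap Q$ is then among the first $3^d$ points of $Q$ in one of these lists.
To add $L$ back, it therefore suffices to read the first few points of $Q$ in each list that contains a point of $L$.
Long lists are expensive to search, but there are few of them, so we merge them into one list and search it once.
This gives the better exponents.

We keep from~\cite{crx} the split into a stored part and a remainder, and the ways of obtaining it: heavy nodes for boxes (after Gupta et al.~\cite{gupta}), simplicial partitions for simplices, and cuttings for halfspaces (after Chan et al.~\cite{mode}).
The use of the simplex structure to preprocess the halfspace structure, and the lifting of balls, also follow~\cite{crx}.
Lists sorted by distance from a center appear as the rooted locality-sensitive orderings of Filtser~\cite{filtser}, which build on \cite{chj,fl}.
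Placing Steiner points by repeated median splits is familiar from rectilinear shortest paths and Manhattan networks~\cite{ckv,das}.
Bae and Smid~\cite{bae} examine the $O(1)$ points nearest to each corner of a query rectangle, in a similar spirit.
To our knowledge, the use of fixed lists of this kind for RCP search, and the merging step, are new.

\section{Preliminaries}
All algorithms are deterministic and run on the real RAM.
A closest pair of $m$ points can be computed in $O(m \log m)$ time~\cite{bs}.
A set with fewer than two points is given a dummy closest pair, which has no points and infinite length.
By a \textit{polyhedron} we mean an intersection of $O(1)$ open or closed halfspaces.
A hyperplane \textit{crosses} a set if it meets the set without containing it.
We use three classical results, all of which are also used in~\cite{crx}.

\begin{lemma} \label{lem-partition}
\textnormal{\bf (Partition lemma \cite{mat-partition})}
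For $1 \leq r = O(\sqrt{n})$, one can split $n$ points in $\IR^d$, in $O(n \log n)$ time, into $O(r)$ classes of size $O(n/r)$ and enclose each class in a relatively open simplex, so that every hyperplane crosses $O(r^{1-1/d})$ of the simplices.
\end{lemma}

\begin{lemma} \label{lem-cutting}
\textnormal{\bf (Cutting lemma \cite{chazelle})}
For $n$ hyperplanes in $\IR^d$ and $1 \leq r \leq n$, one can subdivide $\IR^d$, in $O(nr^{d-1})$ time, into $O(r^d)$ closed, possibly unbounded $d$-simplices, so that at most $n/r$ of the hyperplanes meet the interior of any one.
Within the same time one obtains an $O(r^d)$-space structure that finds a cell containing a query point in $O(\log r)$ time.
\end{lemma}

Let $0 < \beta \leq 1$.
We call a family of ranges \textit{$\beta$-reportable} if, for any $A \subseteq S$, one can build in $\tO(|A|)$ time and space a structure that reports $A \cap Q$ in $\tO(|A|^{1-\beta} + |A \cap Q|)$ time for every range $Q$ of the family.

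\begin{lemma} \label{lem-report}
\textnormal{\bf (Range reporting)}
In $\IR^d$, orthogonal boxes are $1$-reportable \textnormal{\cite{book}}, polyhedra are $(1/d)$-reportable \textnormal{\cite{mat-partition}}, and halfspaces are $(1/\lfloor d/2 \rfloor)$-reportable \textnormal{(\cite{mat-report} for $d \geq 4$ and \cite{ac,ct} for $d \leq 3$)}.
\end{lemma}

We also need two elementary facts.
The first is a standard top-$t$ reduction; see \cite{rj,rt}.

\begin{lemma} \label{lem-first}
For a $\beta$-reportable family, a list of $m$ points of $S$ can be preprocessed in $\tO(m)$ time and space so that, given $Q$ and $t$, the first $t$ points of the list that lie in $Q$ (all of them, if there are fewer) can be found in $\tO(m^{1-\beta}+t)$ time.
\end{lemma}
\begin{proof}
Build a balanced binary tree on the list, with a reporting structure at every node, and walk down from the root.
At each step, query the left child, aborting if the time bound for $t$ outputs is exceeded.
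If the left child has more than $t$ points in $Q$, go left.
Otherwise output its points in $Q$, subtract their number from $t$, and go right.
Stop when $t=0$, or after testing the point at a leaf.
\end{proof}

\begin{lemma} \label{lem-table}
Let $S_1,\dots,S_r \subseteq S$ have total size $\tO(n)$.
In $\tO(nr)$ time one can build a table of size $O(r^2)$ that gives a closest pair of the union of any $j$ of these sets in $O(j^2)$ time.
\end{lemma}
\begin{proof}
Store a closest pair of $S_i \cup S_{i'}$ for all $i \leq i'$.
This takes $\sum_{i,i'} \tO(|S_i|+|S_{i'}|) = \tO(nr)$ time.
A query returns the shortest of the $O(j^2)$ relevant entries.
\end{proof}

\section{Adding points to a known answer} \label{sec-insert}
Fix a $\beta$-reportable family and a parameter $1 \leq k \leq n$.
In this section, we are given a range $Q$, a set $L \subseteq S \cap Q$, and a closest pair $\phi$ of $(S \cap Q) \setminus L$, and we want a closest pair of $S \cap Q$.

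Build a $d$-dimensional range tree on $S$~\cite{book}, in $\tO(n)$ time.
Recall that this is a balanced binary tree on the points sorted by the first coordinate, in which each node $\bu$ carries a range tree on its canonical subset $S(\bu)$ for the remaining coordinates.
An internal node $\bu$ of a tree for coordinate $j$ has a splitting value $x(\bu)$: the $j$th coordinates are at most $x(\bu)$ in its left subtree and at least $x(\bu)$ in its right subtree.
Each point belongs to $O(\log^d n)$ canonical subsets.

Let $\mathcal{N}$ be the set of internal nodes of the trees for coordinate $d$.
A node $\bv \in \mathcal{N}$ is reached through a chain of internal nodes $\bu_1,\dots,\bu_d=\bv$, where $\bu_{j+1}$ is in the tree carried by $\bu_j$.
Define its \textit{center} as $c_\bv = (x(\bu_1),\dots,x(\bu_d))$.

\begin{lemma} \label{lem-center}
For any distinct $a,b \in S$, some $\bv \in \mathcal{N}$ satisfies $a,b \in S(\bv)$ and $\|a-c_\bv\|, \|b-c_\bv\| \leq \|a-b\|$.
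\end{lemma}
\begin{proof}
Let $\bu_1$ be the lowest common ancestor of $a$ and $b$ in the first tree, let $\bu_2$ be their lowest common ancestor in the tree carried by $\bu_1$, and so on up to $\bv = \bu_d$.
Then $x(\bu_j)$ lies between $a_j$ and $b_j$ for every $j$.
\end{proof}

Call $\bv \in \mathcal{N}$ \textit{short} if $|S(\bv)| \leq k$, and \textit{long} otherwise.
The number $g$ of long nodes is $\tO(n/k)$.
For each short node $\bv$, let $\Lambda_\bv$ be the list of the points of $S(\bv)$ by increasing distance from $c_\bv$.
The long nodes share a single list $\Lambda$, which contains the points of $S$ by increasing value of
\[
\rho(p) = \min\{\|p-c_\bv\| : \bv \text{ is long and } p \in S(\bv)\}, \qquad \text{where } \min \emptyset = \infty .
\]
Ties are broken arbitrarily.
We preprocess every list by Lemma~\ref{lem-first}, and each point records the lists that contain it.

\smallskip\noindent
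\textbf{Query procedure.}
Return a closest pair of the set $C \subseteq S \cap Q$ consisting of
\begin{enumerate}
\item the points of $\phi$;
\item the first $3^d$ points of $Q$ in each list $\Lambda_\bv$ that contains a point of $L$;
\item the first $3^d g$ points of $Q$ in $\Lambda$.
\end{enumerate}

To see that this is correct, let $(a,b)$ be a closest pair of $S \cap Q$, and let $\delta = \|a-b\|$.
If $a,b \notin L$, then $\phi$ has length $\delta$ and we are done.
So assume $a \in L$, and take the node $\bv$ of Lemma~\ref{lem-center}.
A closed ball of radius $\delta$ contains at most $3^d$ points of $S \cap Q$, because the open balls of radius $\delta/2$ around them are disjoint and fit in a ball of radius $3\delta/2$.

If $\bv$ is short, then the points within distance $\delta$ of $c_\bv$ form a prefix of $\Lambda_\bv$.
This prefix contains $a$ and $b$, and at most $3^d$ points of $Q$, so item~2 collects $a$ and $b$.
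If $\bv$ is long, then the points with $\rho \leq \delta$ form a prefix of $\Lambda$ that contains $a$ and $b$.
This prefix is covered by $g$ balls of radius $\delta$, so it has at most $3^d g$ points of $Q$, and item~3 collects $a$ and $b$.

\smallskip\noindent
\textbf{Analysis.}
The canonical subsets have total size $\tO(n)$, so all lists are built and preprocessed in $\tO(n)$ time.
Item~2 searches $\tO(|L|)$ lists in $\tO(k^{1-\beta})$ time each.
Item~3 takes $\tO(n^{1-\beta}+n/k)$ time.
Finally, $|C| = \tO(|L|+n/k)$.
This proves our main lemma.

\begin{lemma} \label{lem-insert}
\textnormal{\bf (Insertion lemma)}
For a $\beta$-reportable family and $1 \leq k \leq n$, one can build in $\tO(n)$ time and space a structure that, given a range $Q$, a set $L \subseteq S \cap Q$, and a closest pair of $(S \cap Q) \setminus L$, finds a closest pair of $S \cap Q$ in time
\[
\tO\bigl(n^{1-\beta} + n/k + |L|\,k^{1-\beta}\bigr).
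\]
\end{lemma}

\section{Orthogonal RCP queries}

\subsection{Data structure}
Call a canonical subset of the range tree \textit{heavy} if it has at least $\sqrt{n}$ points.
There are $\tO(\sqrt{n})$ heavy subsets.
We store the range tree, the table of Lemma~\ref{lem-table} for the heavy subsets, and the structure of Lemma~\ref{lem-insert} with $\beta=1$ and $k=n$.

\smallskip\noindent
\textbf{Query procedure.}
For a box $B$, the range tree writes $S \cap B$ as a disjoint union of $O(\log^d n)$ canonical subsets.
The table gives a closest pair of the union of the heavy ones.
Let $L$ be the union of the others, and apply Lemma~\ref{lem-insert}.

\smallskip\noindent
\textbf{Analysis.}
The table takes $\tO(n)$ space and $\tO(n^{3/2})$ time to build.
A query takes $\tO(1+|L|) = \tO(\sqrt{n})$ time.

\begin{theorem} \label{thm-box}
Orthogonal RCP queries on $n$ points in $\IR^d$ can be answered in $\tO(\sqrt{n})$ time, using $\tO(n)$ space and $\tO(n^{3/2})$ preprocessing time.
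\end{theorem}

\subsection{Conditional hardness}
For completeness we include the hardness result of~\cite{crx}.
The proof is their two reductions composed, and is not new.
A \textit{set intersection query} on sets $T_1,\dots,T_m$ of total size $n$ asks whether $T_i \cap T_j$ is empty.

Rename the elements as integers and put $M=2m+3$.
For each $i$ and each $x \in T_i$, create the points $(-i,\,i-m-1,\,Mx)$ and $(i,\,m+1-i,\,Mx)$.
The box $[-i,j] \times [i-m-1,\,m+1-j] \times \IR$ contains exactly the points of the first kind for $T_i$ and those of the second kind for $T_j$.
Two of these are at distance at most $2m+2$ if they come from the same element, and at least $M$ otherwise.

\begin{theorem}[\cite{crx}]
A set intersection query on sets of total size $n$ reduces to one orthogonal RCP query on $2n$ points in $\IR^3$.
\end{theorem}

\section{Simplex RCP queries} \label{sec-simplex}
We allow the query range to be any polyhedron.
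Put $k=n^{1/(4d-1)}$ and $r=\lceil k^{2d-1} \rceil = O(\sqrt{n})$.
We store the partition of Lemma~\ref{lem-partition}, the table of Lemma~\ref{lem-table} for its classes, and the structure of Lemma~\ref{lem-insert} with $\beta=1/d$.

\smallskip\noindent
\textbf{Query procedure.}
Given $Q$, find the simplices of the partition that are crossed by a hyperplane defining $Q$.
Scan their classes, and let $L$ be the set of points found in $Q$.
Every other class lies entirely inside or entirely outside $Q$, and testing one of its points tells which.
Hence $(S \cap Q) \setminus L$ is a union of known classes, and the table gives its closest pair.
Apply Lemma~\ref{lem-insert}.

\smallskip\noindent
\textbf{Analysis.}
The table takes $O(r^2)=O(n)$ space and $\tO(nr)$ time to build.
Testing the simplices and reading the table takes $O(r^2)=O(n/k)$ time.
The scanned classes contain $O(n/r^{1/d}) = O(n/k^{2-1/d})$ points, so both the scan and the term $|L|\,k^{1-1/d}$ cost $O(n/k)$.
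Since also $n^{1-1/d} \leq n/k$, the query time is $\tO(n/k)$.

\begin{theorem} \label{thm-simplex}
RCP queries with simplices, or more generally polyhedra, on $n$ points in $\IR^d$ can be answered in $\tO(n^{1-1/(4d-1)})$ time, using $\tO(n)$ space and $\tO(n^{3/2-1/(8d-2)})$ preprocessing time.
\end{theorem}

\section{Halfspace RCP queries} \label{sec-half}
For $x \in \IR^d$ and $w=(w_0,\dots,w_d) \in \IR^{d+1}$, write
\[
f_x(w) = w_0+w_1x_1+\dots+w_dx_d, \qquad H_w = \{x \in \IR^d : f_x(w) \geq 0\}.
\]
Every closed halfspace is $H_w$ for some $w$ on the boundary of the cube $[-1,1]^{d+1}$.
We handle each of the $2(d+1)$ facets of this cube separately.
Fix a facet $\Gamma$ and identify its affine hull with $\IR^d$.
On this space the functions $f_p$, for $p \in S$, are affine, and the non-constant ones vanish on distinct hyperplanes.

Apply Lemma~\ref{lem-cutting} to these hyperplanes with $r=\lceil n^{1/d} \rceil$, and intersect every cell with $\Gamma$.
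This gives $O(n)$ bounded polytopes of constant complexity.
For every face $F$ of each polytope, including the polytope itself, let $V(F)$ be its vertex set, and store a closest pair $\phi_F$ of
\[
K_F = S \cap \bigcap_{v \in V(F)} H_v .
\]
We also store the point-location structure of the cutting, a polyhedron reporting structure on $S$, and the structure of Lemma~\ref{lem-insert} for halfspaces, with $\beta=1/\lfloor d/2 \rfloor$ and $k=n^{1/\eta_d}$.

\smallskip\noindent
\textbf{Query procedure.}
Given $H_w$ with $w \in \Gamma$, find a cell $\sigma$ containing $w$ and the face $F$ of $\sigma \cap \Gamma$ that has $w$ in its relative interior.
As $w$ is a convex combination of $V(F)$, we have $K_F \subseteq H_w$.
Compute
\[
L = (S \cap H_w) \setminus K_F = \bigcup_{v \in V(F)} S \cap (H_w \setminus H_v)
\]
with $O(1)$ polyhedron reporting queries.
Apply Lemma~\ref{lem-insert} with $L$ and $\phi_F$.

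\smallskip\noindent
\textbf{Analysis.}
If $p \in L$, then $f_p(v) < 0 \leq f_p(w)$ for some $v \in V(F)$.
The segment from $v$ to $w$ can be extended beyond $w$ within $F$, and $f_p$ is positive on the extension.
So $f_p$ takes both signs on $\sigma$, and its hyperplane meets the interior of $\sigma$.
Therefore $|L| \leq n^{1-1/d}$, and $L$ is computed in $\tO(n^{1-1/d})$ time.
Since $k^{2-\beta}=n^{1/d}$, we have $|L|\,k^{1-\beta} \leq n/k$ and $n^{1-\beta} \leq n^{1-1/d} \leq n/k$.
The query time is thus $\tO(n/k)$.

The space is $\tO(n)$.
Each of the $O(n)$ pairs $\phi_F$ is computed by one query to the structure of Theorem~\ref{thm-simplex}, for a total of $\tO(n^{2-1/(4d-1)})$ time.
This dominates the time to build that structure and the $O(n^{2-1/d})$ time for the cutting.

\begin{theorem} \label{thm-half}
Halfspace RCP queries on $n$ points in $\IR^d$ can be answered in $\tO(n^{1-1/\eta_d})$ time, using $\tO(n)$ space and $\tO(n^{2-1/(4d-1)})$ preprocessing time.
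\end{theorem}

\section{Ball RCP queries}
The map $p \mapsto (p,\|p\|^2)$ turns membership in a ball of $\IR^d$ into membership in a halfspace of $\IR^{d+1}$.
Sections~\ref{sec-simplex} and~\ref{sec-half} use distances only through Lemmas~\ref{lem-table} and~\ref{lem-insert}.
The first of these concerns arbitrary subsets of $S$, and the second requires nothing of the ranges except a reporting structure.
So we apply these two lemmas to the original points, and build the partition, the cuttings, and the reporting structures for the lifted points.
Both analyses then hold with $d+1$ in place of $d$.

\begin{theorem} \label{thm-ball}
Ball RCP queries on $n$ points in $\IR^d$ can be answered in $\tO(n^{1-1/\eta_{d+1}})$ time, using $\tO(n)$ space and $\tO(n^{2-1/(4d+3)})$ preprocessing time.
\end{theorem}

\begin{thebibliography}{99}
\small

\bibitem{abam}
M.~A. Abam, P.~Carmi, M.~Farshi, and M.~Smid.
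On the power of the semi-separated pair decomposition.
\emph{Computational Geometry}, 46:631--639, 2013.

\bibitem{ac}
P.~Afshani and T.~M. Chan.
Optimal halfspace range reporting in three dimensions.
In \emph{Proc. SODA}, 2009.

\bibitem{bae}
S.~W. Bae and M.~Smid.
Closest-pair queries in fat rectangles.
arXiv:1809.10531, 2018.

\bibitem{bs}
J.~L. Bentley and M.~I. Shamos.
Divide-and-conquer in multidimensional space.
In \emph{Proc. STOC}, pages 220--230, 1976.

\bibitem{book}
M.~de Berg, O.~Cheong, M.~van Kreveld, and M.~Overmars.
\emph{Computational Geometry: Algorithms and Applications}.
Springer, 3rd edition, 2008.

\bibitem{biniaz}
A.~Biniaz, P.~Bose, C.~Chung, J.-L. De~Carufel, J.~Iacono, A.~Maheshwari, S.~Odak, M.~Smid, and C.~D. T\'oth.
Closest pair queries in vertical slabs and tight bounds on the number of possible answers.
arXiv:2502.17600, 2025.

\bibitem{mode}
T.~M. Chan, S.~Durocher, K.~G. Larsen, J.~Morrison, and B.~T. Wilkinson.
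Linear-space data structures for range mode query in arrays.
\emph{Theory of Computing Systems}, 55, 2014.

\bibitem{chj}
T.~M. Chan, S.~Har-Peled, and M.~Jones.
On locality-sensitive orderings and their applications.
\emph{SIAM Journal on Computing}, 49, 2020.

\bibitem{crx}
T.~M. Chan, S.~Rahul, and J.~Xue.
Range closest-pair search in higher dimensions.
arXiv:1905.01029, 2019.

\bibitem{ct}
T.~M. Chan and K.~Tsakalidis.
Optimal deterministic algorithms for 2-d and 3-d shallow cuttings.
\emph{Discrete \& Computational Geometry}, 56, 2016.

\bibitem{chazelle}
B.~Chazelle.
Cutting hyperplanes for divide-and-conquer.
\emph{Discrete \& Computational Geometry}, 9:145--158, 1993.

\bibitem{ckv}
K.~L. Clarkson, S.~Kapoor, and P.~M. Vaidya.
Rectilinear shortest paths through polygonal obstacles in $O(n(\log n)^2)$ time.
In \emph{Proc. SoCG}, 1987.

\bibitem{das}
A.~Das, K.~Fleszar, S.~Kobourov, J.~Spoerhase, S.~Veeramoni, and A.~Wolff.
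Polylogarithmic approximation for generalized minimum Manhattan networks.
arXiv:1203.6481, 2012.

\bibitem{filtser}
A.~Filtser.
Labeled nearest neighbor search and metric spanners via locality sensitive orderings.
arXiv:2211.11846, 2022.

\bibitem{fl}
A.~Filtser and H.~Le.
Locality-sensitive orderings and applications to reliable spanners.
In \emph{Proc. STOC}, 2022.

\bibitem{gupta}
P.~Gupta, R.~Janardan, Y.~Kumar, and M.~Smid.
Data structures for range-aggregate extent queries.
\emph{Computational Geometry}, 47, 2014.

\bibitem{mat-partition}
J.~Matou\v{s}ek.
Efficient partition trees.
\emph{Discrete \& Computational Geometry}, 8:315--334, 1992.

\bibitem{mat-report}
J.~Matou\v{s}ek.
Reporting points in halfspaces.
\emph{Computational Geometry}, 2:169--186, 1992.

\bibitem{rj}
S.~Rahul and R.~Janardan.
A general technique for top-$k$ geometric intersection query problems.
\emph{IEEE Transactions on Knowledge and Data Engineering}, 26, 2014.

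\bibitem{rt}
S.~Rahul and Y.~Tao.
Efficient top-$k$ indexing via general reductions.
In \emph{Proc. PODS}, 2016.

\bibitem{shan}
J.~Shan, D.~Zhang, and B.~Salzberg.
On spatial-range closest-pair query.
In \emph{Proc. SSTD}, 2003.

\bibitem{xue}
J.~Xue, Y.~Li, S.~Rahul, and R.~Janardan.
New bounds for range closest-pair problems.
\emph{Discrete \& Computational Geometry}, 68:1--49, 2022.

\end{thebibliography}

\end{document}
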